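\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,times,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\title{Equilibrium delays in packet queueing networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the game in which unit packets choose quickest routes through a network of first-in first-out queues. It has been an open problem whether equilibrium queues stay bounded in every network when the inflow never exceeds the capacity of a minimum cut. We prove that they do, as a consequence of a stronger result: for arbitrary release times, each packet arrives within a network-dependent constant of the time at which it would leave a single server with the capacity of that cut. Boundedness up to full capacity also holds for one origin with many destinations, and for one destination with many origins and adaptive players.
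\end{abstract}

\section{Introduction}

Vehicles and data packets are indivisible, and they often choose their routes with no regard for the delays they cause. A basic requirement on such a system is that it should not jam under a load that the network is able to carry.

The standard model of congestion over time goes back to Vickrey \cite{Vic}. Each edge has a transit time and a capacity, and excess traffic waits in a queue. For a continuum of players, Koch and Skutella \cite{KS} and Cominetti, Correa and Larr\'e \cite{CCL} described the equilibria through earliest arrival labels and their derivatives, the thin flows. The atomic game, in which each packet is a player, was studied in \cite{HMRT,WHK,SST,C17,C21}. Its equilibria are far from unique, and a change of route by one packet can set off a chain of changes in the timing of the others.

The following problem is stated by Cao, Chen, Chen and Wang \cite{C17}, after Scarsini, Schr\"oder and Tomala \cite{SST}. \emph{Suppose that the number of packets released in each period never exceeds the capacity of a minimum origin-destination cut. Are the equilibrium queues bounded by a constant that depends only on the network?} The answer is known to be positive for series-parallel networks \cite{C17,C22} and under a degree condition \cite{C17}. For general networks, Olver, Sering and Vargas Koch \cite{OSV} obtain it when the inflow is constant and the packets are sufficiently small. We return to these results in \S\ref{remarks}.

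\medskip\noindent{\em Our Contribution.}
We solve this problem for all networks, with or without cycles. The results hold for every pure Nash equilibrium, exact or additively approximate, and for a class of tie-breaking rules that includes player priorities and edge priorities.

For one origin and one destination we determine the equilibrium arrival times up to an additive constant, with no restriction on the inflow. The network behaves like one server whose rate is the capacity of a minimum cut. Consequently, for every $i$, the $i$-th arrival occurs at most a constant later than under the best centralized schedule (Corollary~\ref{pool}). If the packets share only their origin, or only their destination, we show that equilibrium delays are bounded whenever some schedule has bounded delays (Theorems~\ref{main} and~\ref{dest}, Corollary~\ref{iff}). With a common destination this includes the subgame perfect equilibria of players who choose their route on the way.

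The method comes from \cite{CCL}. There, the labels of an equilibrium determine which edges are saturated and which are unused, and the uniqueness of the thin flow labels is proved by counting flow across the boundary of a set defined by the labels. We show that these relations hold in the atomic game with a bounded number of exceptional packets, and we make the same count across the set of nodes with the largest labels. To keep the errors from accumulating we maintain one inequality for each set of nodes, a device borrowed from the analysis of load balancing \cite{AKK}.

\medskip\noindent{\em Organization of the paper.}
The game is defined in \S\ref{model}, and \S\ref{labels} derives the relations satisfied by the labels of an equilibrium. We treat a common origin in \S\ref{origin} and a common destination in \S\ref{destination}. Earlier work and open questions are discussed in \S\ref{remarks}. The elementary facts on a single queue are proved in the Appendix, \S\ref{app}.

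\section{A packet queue model for dynamic routing games}\label{model}

A network is a directed multigraph $G=(V,E)$ without loops, with $n\ge2$ nodes and $m$ edges. Each edge has an integer capacity $\nu_e\ge1$ and an integer transit time $\tau_e\ge0$, and every cycle has positive total transit time. We write $e=vw$ when $e$ has tail $v$ and head $w$. The sets of edges leaving and entering $S\subseteq V$ are $\delta^+(S)$ and $\delta^-(S)$, and their total capacities are $c^+(S)$ and $c^-(S)$. We put
$$\nu=\sum_{e\in E}\nu_e,\qquad \tau=\max_{e\in E}\tau_e,\qquad \Lambda=(2\nu)^n .$$
All intervals of time are intervals of integers.

\subsection{Packets and queues}
Time runs in periods $\theta=0,1,\dots$ Each packet $p$ has an origin $o_p$, a destination $t_p\ne o_p$ and a release period $r_p$. Finitely many packets are released in each period, but their total number may be infinite. A \emph{routing} assigns to each packet a simple path from its origin to its destination.

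In each period the nodes are processed in a fixed order in which all edges with $\tau_e=0$ point forward. When $v$ is processed, each packet that is released at $v$ or reaches $v$ in this period leaves the network if $v$ is its destination. Otherwise it \emph{enters} the next edge of its route and joins the back of the queue of that edge. Then each edge $e$ leaving $v$ \emph{serves} the first $\nu_e$ packets in its queue, or all of them if there are fewer, and these reach the head $\tau_e$ periods later. The period in which $p$ reaches its destination is denoted by $a_p$, and $a_p-r_p$ is its \emph{residence time}.

The \emph{record} of a packet consists of its name and the list of the edges it has traversed, each with the period of entry and the number of packets found ahead. Every edge has a fixed linear order on records, which ranks the packets that enter it in the same period. Priorities on players \cite{SST} and on incoming edges \cite{C17} are special cases. Placing the queues at the heads of the edges, as in \cite{SST}, gives the same travel times.

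A \emph{schedule} is any way of moving the packets that respects release periods, capacities and transit times. It may use waiting and overtaking.

\subsection{Link travel times}
Let $z_e(\theta)$ be the length of the queue of $e$ at the end of period $\theta$, with $z_e(-1)=0$. The exit time function is
$$T_e(\theta)=\theta+\lfloor z_e(\theta-1)/\nu_e\rfloor+\tau_e .$$
By Lemma~\ref{queue}(a), $T_e$ is nondecreasing, and a packet that enters $e$ in period $\theta$ reaches the head in $[T_e(\theta),T_e(\theta+1)]$.

We call $e$ \emph{$\rho$-regular} if, whatever routes the packets take, at most $\nu k+\rho$ of them enter $e$ in any $k$ consecutive periods. An edge whose tail is not an origin is $0$-regular. For a $\rho$-regular edge, Lemma~\ref{queue}(b) gives
\begin{equation}\label{lip}
T_e(\theta+k)\le T_e(\theta)+(1+\nu)k+\rho\qquad(k\ge0).
\end{equation}

\subsection{Earliest arrival labels}
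Fix a routing and a packet $p$, and write $o=o_p$, $r=r_p$. The labels $\ell_v=\ell^p_v$ of $p$ are the earliest arrival times of a weightless probe that starts in the place of $p$ and wins all later ties.

Formally, let $\ell_o=r$. An entry of a packet other than $p$ into an edge $e$ leaving $o$ is \emph{early} if it occurs before period $r$, or in period $r$ with a record that precedes the record of $p$. Let $j_e$ be the number of early entrants in the queue of $e$ in period $r$, before service, and let $X_e=r+\lfloor j_e/\nu_e\rfloor+\tau_e$. This is the time at which $p$ would reach the head if it chose $e$. By Lemma~\ref{queue}(a),
\begin{equation}\label{first}
T_e(r)\le X_e\le T_e(r+1)\qquad\text{for }e\text{ leaving }o.
\end{equation}
The remaining labels are defined by
$$\ell_w=\min_{e=vw}X_e\quad(w\neq o),\qquad\text{where } X_e=T_e(\ell_v)\ \text{ for }e=vw\text{ with }v\ne o .$$
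Dijkstra's algorithm solves these equations, with $\ell_w=\infty$ if $w$ cannot be reached from $o$. Every other node is the end of a \emph{tight path}: a simple path from $o$ on which each edge $e=vw$ has $X_e=\ell_w$. The labels are nondecreasing along a tight path. An entry into an edge $vw$ with $v\ne o$ is called \emph{early} if it occurs before period $\ell_v$.

\begin{proposition}\label{basic}
Let $e=vw$ with $w\ne o$ and $\ell_v<\infty$.
\begin{itemize}
\item[(a)] A packet whose entry into $e$ is not early reaches $w$ no earlier than $X_e\ge\ell_w$. The value $X_e$ depends only on $\ell_v$ and the early entries into $e$.
\item[(b)] In each period of $[\ell_v+\tau_e,\ell_w)$ exactly $\nu_e$ packets reach $w$ through $e$.
\end{itemize}
\end{proposition}
\begin{proof}
Whether or not $v=o$, we have $X_e=\ell_v+\lfloor j/\nu_e\rfloor+\tau_e$, where $j$ is the number of early entrants in the queue in period $\ell_v$ before service. They use the full capacity of $e$ in the $\lfloor j/\nu_e\rfloor$ periods starting with $\ell_v$, which gives (b). Any other entrant comes in period $\ell_v$ or later and stands behind them, which gives (a).
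\end{proof}

In particular, no entry of $p$ is early, and $p$ reaches no node $v$ before $\ell_v$.

\subsection{Equilibrium}
\begin{definition}
Let $\eps\ge0$ be an integer. A routing is an \emph{$\eps$-equilibrium} if no packet $p$ can reduce $a_p$ by more than $\eps$ by changing its own route. The case $\eps=0$ is that of a Nash equilibrium.
\end{definition}

\noindent{\sc Remark.} Equilibria exist for a common origin with player priorities \cite{HMRT,SST}, and for a common destination in an acyclic network with edge priorities \cite{C21}. Our results apply to any equilibrium that exists. In the fluid model every particle reaches each node of its route at the time given by its label. This fails for packets.

\medskip\noindent{\sc Example.} {\em Join $s$ to $v$ by a short edge with capacity $k$ and transit time $1$, and by a long edge with capacity $1$ and transit time $k$. Add an edge $vt$ with capacity $1$ and transit time $1$. Packets $1,\dots,k$ are released at $s$ in period $0$, and ties are broken by number. Let packet $k$ take the long edge and all others the short one. Packet $i$ reaches $t$ in period $i+1$, and no deviation improves on this. Yet packet $k$ reaches $v$ in period $k$, while its label there is $1$.}

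\section{Labels of atomic equilibria: approximate thin flows}\label{labels}

\subsection{Chain effects}
The labels of $p$ are computed with the timing of all other packets held fixed, whereas a deviation of $p$ changes that timing. The next lemma shows that the change never reaches the packets ahead of the probe. Related independence properties appear in \cite{SST,C17} for particular priority rules.

\begin{lemma}\label{causal}
Let the routings $\pi$ and $\pi'$ differ only in the route of $p$. Define early entries in both by means of the labels of $p$ in $\pi$. Then $\pi$ and $\pi'$ have the same early entries, made with the same records, and none of them is made by $p$.
\end{lemma}
\begin{proof}
We use induction on the steps $(\theta,w)$, in the order in which they are processed. The two histories agree up to and including step $(r,o)$, except for the edge that $p$ enters in that step. This proves the claim for the edges leaving $o$.

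Consider a step $(\theta,w)$ with $w\ne o$ and $\theta<\ell_w$, and a packet $q$ that is at $w$ in this step under one of the two routings. If $q$ is released there, then $q\ne p$ and the same happens under the other routing. Otherwise $q$ came through an edge $e=vw$, which it entered at an earlier step.

Suppose that this entry was not early. Then all early entries into $e$ had been made by that step, so they agree in the two routings by induction. Proposition~\ref{basic}(a) gives $\theta\ge X_e\ge\ell_w$, which is false. Hence the entry was early, and $q\neq p$. The packets ahead of $q$ on $e$ also made early entries. By induction $q$ has the same position on $e$ in both routings. It therefore reaches $w$ in the same period with the same record, and it continues along the same route.
\end{proof}

\begin{theorem}\label{arrival}
Suppose that all edges not leaving $o_p$ are $\rho$-regular. Then in every $\eps$-equilibrium
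$$a_p\le \ell^p_{t_p}+\eps+\Lambda(1+\rho).$$
\end{theorem}
\begin{proof}
Let $p$ deviate to a tight path $o=v_0,v_1,\dots,v_h=t_p$, and let $T'_e$ be the new exit time functions. Say that $p$ now reaches $v_i$ in period $\ell_{v_i}+k_i$. Then $k_1=0$, and $k_i\ge0$ by Lemma~\ref{causal} and Proposition~\ref{basic}(a). For an edge $e=v_iv_{i+1}$ of the path with $i\ge1$, Lemma~\ref{causal} gives $T'_e(\ell_{v_i})=T_e(\ell_{v_i})=\ell_{v_{i+1}}$. By \eqref{lip},
$$\ell_{v_{i+1}}+k_{i+1}\le T'_e(\ell_{v_i}+k_i+1)\le \ell_{v_{i+1}}+(1+\nu)(k_i+1)+\rho .$$
Lemma~\ref{rec} yields $k_h\le\Lambda(1+\rho)$, and the deviation gains at most $\eps$.
\end{proof}

\subsection{Timetables and stragglers}\label{timetables}
In this subsection and in \S\ref{origin} all packets have the same origin $s$, from which every node can be reached. They are numbered $1,2,\dots$ so that $r_1\le r_2\le\cdots$, and ties on the edges leaving $s$ are broken by number. The destinations $t_i$ are arbitrary.

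\begin{definition}
A \emph{timetable with burst $\sigma$}, where $\sigma\ge 0$ is an integer, is a nondecreasing sequence of integers $D_i\ge r_i$ with the following property. For each $S\subseteq V\setminus\{s\}$ and each interval $I$ of $k$ periods,
\begin{equation}\label{cutin}
|\{i: t_i\in S,\ D_i\in I\}|\le c^-(S)\,k+\sigma .
\end{equation}
We say that packet $i$ is \emph{due} at $D_i$.
\end{definition}

Thus a timetable postpones the releases, in their original order, so that no cut is overloaded. It is only a tool of the analysis, and the packets are still released at the times $r_i$. Fix a timetable and an $\eps$-equilibrium, and set
$$\Delta=\eps+\Lambda,\qquad R=\nu(\Delta+1),\qquad J=2n(R+\sigma+\tau).$$
Note that $J\ge\Delta+\tau+2$.

The labels $\ell^i_v$ are nondecreasing in $i$. Since the $T_e$ are monotone, it suffices to check this for the values $X_e$ on the edges leaving $s$. If $r_{i+1}=r_i$, then $j_e$ does not decrease from $i$ to $i+1$. If $r_{i+1}>r_i$, it follows from \eqref{first}. Moreover, no route returns to $s$. So by Proposition~\ref{basic}(a), a packet $j\ge i$ makes no entry that is early for $i$. Together with Theorem~\ref{arrival} for $\rho=0$, this gives
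\begin{equation}\label{order}
\begin{array}{ll}
\text{packet $j$ reaches no node $v$ before $\ell^i_v$}&\text{ if } j\ge i,\\[0.5ex]
a_j\le \ell^i_{t_j}+\Delta&\text{ if } j\le i.
\end{array}
\end{equation}

For $\theta>D_1$ let $i(\theta)$ be the last packet due before $\theta$, and let $i(D_1)=1$. Define
$$\ell_v(\theta)=\ell_v^{i(\theta)},\qquad d_v(\theta)=\max\{\ell_v(\theta)-\theta,0\}.$$
We call $d_v(\theta)$ the \emph{lag} of $v$. Since $\ell_s(\theta)\le\theta$, the lag of $s$ is zero. No entry is early for packet $1$, so
\begin{equation}\label{start}
d_v(D_1)\le n\tau\qquad\text{for all }v .
\end{equation}
A \emph{straggler at $\theta$} is a packet $j$ that is due before $\theta$ and has $a_j\ge\ell_{t_j}(\theta)$.

\begin{proposition}\label{thin}
Let $D_1\le\theta\le\theta'$ and $w\ne s$.
\begin{itemize}
\item[(a)] A packet due at $\theta$ or later does not reach $w$ before $\ell_w(\theta)$. A packet $j$ due before $\theta$ has $a_j\le\ell_{t_j}(\theta)+\Delta$.
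\item[(b)] There are at most $R$ stragglers at $\theta$. Every packet that is due before $\theta$ and reaches $w$ in period $\ell_w(\theta)$ or later is one of them.
\item[(c)] A packet that reaches $w$ in $[\ell_w(\theta),\ell_w(\theta'))$ is due in $[\theta,\theta')$ or is a straggler at $\theta$.
\item[(d)] $d_w(\theta+1)\le d_w(\theta)+J$.
\end{itemize}
\end{proposition}
\begin{proof}
Part (a) restates \eqref{order}. It implies that the stragglers with destination $v$ reach $v$ in $[\ell_v(\theta),\ell_v(\theta)+\Delta]$, so there are at most $c^-(\{v\})(\Delta+1)$ of them. Summing over $v$ gives the bound $R$. If a packet $j$ reaches $w$ in period $\ell_w(\theta)$ or later, then by Proposition~\ref{basic}(a) none of its further entries is early for $i(\theta)$, and $a_j\ge\ell_{t_j}(\theta)$. This proves (b), and (c) follows from (a) and (b).

For (d), note that at most $\nu+\sigma$ packets are due at $\theta$. By (c), at most $N=\nu+\sigma+R$ packets reach a node $y\ne s$ in $[\ell_y(\theta),\ell_y(\theta+1))$. For every edge $xy$, Proposition~\ref{basic}(b) then gives
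$$\ell_y(\theta+1)\le\max\{\ell_y(\theta),\ \ell_x(\theta+1)+\tau\}+N .$$
Apply this along a path to $w$ that is tight for $i(\theta)$. All its nodes have $\ell_y(\theta)\le\ell_w(\theta)$, and $\ell_s(\theta+1)\le\theta+1$. We obtain
$$\ell_w(\theta+1)\le\max\{\ell_w(\theta),\theta+1\}+n(N+\tau).$$
Finally, $n(N+\tau)\le J$ because $\nu\le R$.
\end{proof}

Propositions~\ref{basic}(b) and~\ref{thin}(c) replace the thin flow equation $x'_e=\nu_e\ell'_w$, which holds in \cite{CCL} on every edge with a queue. The error is at most $R$ packets, however long the interval $[\theta,\theta')$ may be.

\section{Equilibrium delays for a common origin}\label{origin}

We keep the setting of \S\ref{timetables}. For a nonempty $S\subseteq V\setminus\{s\}$ consider the average lag at which $S$ is entered,
$$A_S(\theta)=\frac1{c^-(S)}\sum_{e=vw\in\delta^-(S)}\nu_e\,d_w(\theta).$$
In particular $A_{\{w\}}=d_w$. The next lemma says that $A_S$ cannot grow by more than $J$ while the lags in $S$ are close together and well above all others.

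\begin{lemma}\label{cut}
Let $H$ and $g\ge0$ be integers and $D_1\le\theta_0\le\theta_1$. Suppose that for all $\theta\in[\theta_0,\theta_1]$
\begin{equation}\label{gap}
H-g\le d_w(\theta)\le H\quad(w\in S),\qquad d_v(\theta)\le H-2g-J\quad(v\notin S).
\end{equation}
Then $A_S(\theta_1)\le A_S(\theta_0)+J$.
\end{lemma}
\begin{proof}
Taking $v=s$ shows that $H-g>0$, so $\ell_w(\theta)=\theta+d_w(\theta)$ for $w\in S$. We count in two ways the number $Q$ of pairs $(j,e)$ such that $e=vw\in\delta^-(S)$ and packet $j$ reaches $w$ through $e$ in $[\ell_w(\theta_0),\ell_w(\theta_1))$.

For such an edge and $\theta\in[\theta_0,\theta_1)$, condition \eqref{gap} gives
$$\ell_v(\theta+1)+\tau_e\le\theta+1+H-2g-J+\tau\le\theta+H-g\le\ell_w(\theta).$$
By Proposition~\ref{basic}(b), $e$ delivers $\nu_e$ packets in each period of $[\ell_w(\theta),\ell_w(\theta+1))$. Hence
\begin{equation}\label{count}
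Q=c^-(S)\,\big(A_S(\theta_1)-A_S(\theta_0)+\theta_1-\theta_0\big).
\end{equation}

Routes are simple, so the stragglers at $\theta_0$ and at $\theta_1$ contribute at most $2nR$ pairs. Let $j$ be any other packet that contributes. By Proposition~\ref{thin}(c) it is due at some $\theta\in[\theta_0,\theta_1)$. By Proposition~\ref{thin}(a) it does not reach $S$ before period $\theta+H-g$. We claim that $t_j\in S$ and that $j$ never leaves $S$ after reaching it.

If $t_j\notin S$, then
$$a_j\le\ell_{t_j}(\theta+1)+\Delta\le\theta+1+H-2g-J+\Delta<\theta+H-g,$$
which is impossible. So $t_j\in S$, and the same part of Proposition~\ref{thin} gives $a_j\le\theta+1+H+\Delta$.

Suppose now that $j$ moves from $S$ to a node $v\notin S$, necessarily different from $s$. Put $\theta'=\min\{\theta_1,\theta+g+J\}>\theta$. By \eqref{gap} we have $\ell_v(\theta')\le\theta+H-g$, so $j$ reaches $v$ in period $\ell_v(\theta')$ or later. By Proposition~\ref{thin}(b), $j$ is a straggler at $\theta'$. Therefore
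$$\theta'+H-g\le\ell_{t_j}(\theta')\le a_j\le\theta+1+H+\Delta ,$$
so that $\theta'<\theta+g+J$. This forces $\theta'=\theta_1$, contrary to the choice of $j$, and the claim follows.

Each such packet thus contributes one pair, has its destination in $S$, and is due in $[\theta_0,\theta_1)$. By \eqref{cutin},
$$Q\le c^-(S)(\theta_1-\theta_0)+\sigma+2nR .$$
Compare this with \eqref{count}, using $\sigma+2nR\le J$ and $c^-(S)\ge1$.
\end{proof}

The set of nodes with the largest lags can change infinitely often, and Lemma~\ref{cut} allows a loss of $J$ each time. We therefore bound all the averages at once, with a stricter bound for larger sets.

\begin{theorem}\label{main}
Suppose that all packets have the same origin, and let $(D_i)$ be a timetable with burst $\sigma$. In every $\eps$-equilibrium, every packet $i$ satisfies
$$a_i\le D_i+9n(2\nu)^{2n}(1+\tau+\sigma+\eps).$$
\end{theorem}
\begin{proof}
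Define
$$b_1=0,\qquad g_k=\nu(b_k+3J),\qquad b_{k+1}=2g_k+J,\qquad H=b_n .$$
We claim that for every nonempty $S\subseteq V\setminus\{s\}$ and all $\theta\ge D_1$,
\begin{equation}\label{inv}
A_S(\theta)\le H-b_{|S|}.
\end{equation}
For $k\le n-1$ we have $H\ge b_k+4J$, and $J\ge n\tau$. So \eqref{start} gives
\begin{equation}\label{init}
A_S(D_1)\le H-b_{|S|}-3J .
\end{equation}

Suppose that \eqref{inv} first fails at time $\theta_1+1$, for a set $S$ of size $k$. Proposition~\ref{thin}(d) gives
\begin{equation}\label{high}
A_S(\theta_1)>H-b_k-J .
\end{equation}
Let $\theta_0$ be the smallest time such that $A_S(\theta)>H-b_k-3J$ on all of $[\theta_0,\theta_1]$. By \eqref{init} we have $\theta_0>D_1$. Proposition~\ref{thin}(d) then gives $A_S(\theta_0)\le H-b_k-2J$.

We verify \eqref{gap} with $g=g_k$. Fix $\theta\in[\theta_0,\theta_1]$ and omit it from the notation. All lags are at most $H$, by \eqref{inv} for singletons. The nonnegative terms of
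$$\sum_{e=vw\in\delta^-(S)}\nu_e(H-d_w)=c^-(S)(H-A_S)<g_k$$
show that $d_w>H-g_k$ at the head of every edge entering $S$. A tight path to any node of $S$ passes through such a head, and the labels are nondecreasing along it. Hence $d_w>H-g_k$ for all $w\in S$.

Next let $v\notin S$ with $v\neq s$. The average $A_{S\cup\{v\}}$ is at least the smallest lag in $S\cup\{v\}$, so \eqref{inv} gives
$$\min\{H-g_k,\ d_v\}\le A_{S\cup\{v\}}\le H-b_{k+1}=H-2g_k-J .$$
Thus $d_v\le H-2g_k-J$. The same bound holds for $v=s$, because $d_s=0$ and $H\ge b_{k+1}$.

Lemma~\ref{cut} now yields $A_S(\theta_1)\le H-b_k-J$, which contradicts \eqref{high}. This proves \eqref{inv}.

In particular, all lags are at most $H$ at all times. By Proposition~\ref{thin}(a),
$$a_i\le\ell_{t_i}(D_i+1)+\Delta\le D_i+1+H+\Delta\le D_i+H+7J .$$
It remains to estimate the constant. Since $b_{k+1}+7J\le2\nu(b_k+7J)$, we have $H+7J\le7J(2\nu)^{n-1}$. With $K=1+\tau+\sigma+\eps$ and $\Lambda\ge4$, we have $J\le2n\nu(\Lambda+K)\le\frac52n\nu\Lambda K$. Hence $H+7J\le9n\Lambda^2K$.
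\end{proof}

Now suppose that the packets also share their destination $t$. Let $\bar\nu$ be the capacity of a minimum $s$-$t$ cut, and put
$$C=9n(2\nu)^{2n}(1+\tau+\eps),\qquad D^*_i=\max_{j\le i}\Big(r_j+\Big\lfloor\frac{i-j}{\bar\nu}\Big\rfloor\Big).$$
Here $D^*_i$ is the period in which packet $i$ would leave a single first-in first-out server of rate $\bar\nu$.

\begin{corollary}\label{pool}
Consider one origin, one destination and arbitrary release periods. In every $\eps$-equilibrium the following hold.
\begin{itemize}
\item[(a)] Every packet satisfies $D_i^*-\Delta\le a_i\le D^*_i+C$.
\item[(b)] For every $i$, the $i$-th arrival at $t$ occurs at most $C$ periods later than the $i$-th arrival under any schedule.
\item[(c)] If at most $\bar\nu$ packets are released in each period, then all residence times are at most $C$, and the network holds at most $\bar\nu C$ packets at the end of each period.
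\end{itemize}
\end{corollary}
\begin{proof}
The sequence $D^*$ is nondecreasing, with $D^*_i\ge r_i$ and $D^*_{i+\bar\nu}\ge D^*_i+1$. Every $S\subseteq V\setminus\{s\}$ that contains $t$ has $c^-(S)\ge\bar\nu$. So $D^*$ is a timetable with burst $0$, and Theorem~\ref{main} gives $a_i\le D_i^*+C$. In particular, packets $1,\dots,i$ have all arrived by period $D^*_i+C$.

Take any schedule, let $\alpha$ be the period of its $i$-th arrival, and let $j\le i$. At least $i-j+1$ of the first $i$ packets to arrive have numbers $j$ or higher. Each of them is served on a fixed minimum cut during $[r_j,\alpha]$. Hence $\bar\nu(\alpha-r_j+1)\ge i-j+1$ for all $j\le i$, which means $\alpha\ge D^*_i$. This proves (b).

By \eqref{order}, $a_j\le\ell^i_t+\Delta\le a_i+\Delta$ for all $j\le i$. So the $i$-th arrival of the equilibrium occurs by period $a_i+\Delta$, and $a_i+\Delta\ge D^*_i$. This completes (a). Under the hypothesis of (c) we have $D^*_i=r_i$, and (c) follows from (a).
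\end{proof}

Part (c) answers the question in the introduction. By part (b), the makespan and the average residence time of any finite set of players each exceed their optimal values by at most $C$.

\section{Equilibrium delays for a common destination}\label{destination}

We now let the origins vary and assume that all packets have the destination $t$. Without loss of generality, every node has a path to $t$ and no edge leaves $t$. Let $u_S(\theta)$ be the number of packets released in $S$ in period $\theta$. We assume that for some integer $\sigma\ge0$, every $S\subseteq V\setminus\{t\}$ and every interval $I$ of $k$ periods,
\begin{equation}\label{cutout}
\sum_{\theta\in I}u_S(\theta)\le c^+(S)\,k+\sigma .
\end{equation}
Since $c^-(\{v\})+c^+(\{v\})\le\nu$, all edges are then $\sigma$-regular. We again write $K=1+\tau+\sigma+\eps$.

Besides the game of \S\ref{model} we consider the \emph{adaptive} game of \cite{C17,C21}. There a packet chooses its next edge at each node, as a function of the whole history. An adaptive $\eps$-equilibrium is a profile of such strategies in which no packet gains more than $\eps$ by changing its own. This includes all pure subgame perfect equilibria.

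\subsection{Paths with short queues}
The following is the only property of equilibria that we need.

\begin{lemma}\label{escape}
Consider an $\eps$-equilibrium, adaptive or not. Suppose that packet $p$ is at node $v$ in period $\theta$, and that some $v$-$t$ path $P$ has $z_e(\theta-1)\le L$ on all its edges. Then $a_p\le\theta+\Lambda(L+2K)$.
\end{lemma}
\begin{proof}
Whatever the packets do from period $\theta$ on, \eqref{lip} gives for $e\in P$ and $k\ge0$
$$T_e(\theta+k+1)\le\theta+(1+\nu)(k+1)+L+\tau+\sigma .$$
Put $\theta^*=\theta+\Lambda(L+\tau+\sigma+1)$. By Lemma~\ref{rec}, a packet that enters $P$ in period $\theta$ and follows it reaches $t$ by $\theta^*$. In the adaptive game $p$ can do so, and hence $a_p\le\theta^*+\eps$.

In the game of \S\ref{model} this deviation may not give a simple path, so we use the labels of $p$. Start with the time $\theta+1$ at $v$ and apply the functions $T_e$ along $P$. By the same estimate, the final value is at most $\theta^*$. The value at each node $x$ of $P$ is at least $\max\{\ell^p_x,r_p+1\}$. This holds at $v$, because $p$ is there in period $\theta$. It is preserved along each edge by the definition of the labels, using \eqref{first} if the edge leaves $o_p$. Thus $\ell^p_t\le\theta^*$, and Theorem~\ref{arrival} gives
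$$a_p\le\theta^*+\eps+\Lambda(1+\sigma)\le\theta+\Lambda(L+2K).\qedhere$$
\end{proof}

The first paragraph of the proof also covers the nonadaptive game in which routes may be arbitrary walks.

\subsection{Bounded residence times}
\begin{theorem}\label{dest}
Suppose that all packets have the same destination and that \eqref{cutout} holds. In every $\eps$-equilibrium, adaptive or not, all residence times are at most
$$5(2\nu)^{(n+1)(m+1)}(1+\tau+\sigma+\eps).$$
\end{theorem}
\begin{proof}
For $S\subseteq V\setminus\{t\}$ define $Z_S(-1)=0$ and
$$Z_S(\theta)=\max\{Z_S(\theta-1)+u_S(\theta)-c^+(S),\,0\}.$$
By \eqref{cutout} we have $0\le Z_S\le\sigma$.

Call $F\subseteq E$ \emph{rooted} if each of its edges lies on a walk in $F$ that ends at $t$. Let $V(F)$ consist of $t$ and the tails of the edges of $F$, and let $S(F)=V\setminus V(F)$. Let $\partial F$ be the set of edges outside $F$ whose head is in $V(F)$. Then $\delta^+(S(F))\subseteq\partial F$, and $F\cup\{e\}$ is rooted for each $e\in\partial F$.

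Let $N_F(\theta)$ count the packets that, at the end of period $\theta$, either wait in the queue of an edge outside $F$ or are in transit towards a node of $S(F)$. Put $Y_F=N_F-Z_{S(F)}$. In period $\theta$, let $y_e(\theta)$ be the number of packets served by $e$, and let $I_F(\theta)$ be the number of entries into edges outside $F$ with tail in $V(F)$. Then
$$N_F(\theta)-N_F(\theta-1)=u_{S(F)}(\theta)+I_F(\theta)-\sum_{e\in\partial F}y_e(\theta),$$
and therefore
\begin{equation}\label{drift}
Y_F(\theta)-Y_F(\theta-1)\le c^+(S(F))+I_F(\theta)-\sum_{e\in\partial F}y_e(\theta).
\end{equation}
In one period at most $\nu$ packets reach the head of an edge and at most $\nu+\sigma$ are released. So the right side of \eqref{drift} is at most $\mu=3\nu+\sigma$. Define
$$\gamma_0=0,\qquad L_j=\gamma_j+\mu+\sigma,\qquad \gamma_{j+1}=L_j+\nu\tau+\nu\big(\Lambda(L_j+2K)+1\big).$$
We prove by induction on $\theta$ that every rooted $F$ satisfies
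\begin{equation}\label{inv2}
Y_F(\theta)\le\gamma_m-\gamma_{|F|}.
\end{equation}
This is clear for $\theta=-1$, and also for $F=E$, since $Y_E=0$. Let $|F|=j<m$. If $Y_F(\theta-1)\le\gamma_m-\gamma_j-\mu$ there is nothing to prove, so assume the opposite.

Comparing $F$ with the empty set, the induction hypothesis gives
$$\sum_{e\in F}z_e(\theta-1)\le N_\emptyset(\theta-1)-N_F(\theta-1)<\gamma_j+\mu+\sigma=L_j .$$
By Lemma~\ref{escape}, every packet that is at a node of $V(F)$ in period $\theta$ arrives by period $\theta+\Lambda(L_j+2K)$.

Next compare $F$ with $F\cup\{e\}$ for $e\in\partial F$. At most $\nu\tau$ packets are in transit at any time, so
$$z_e(\theta-1)+\nu\tau\ge N_F(\theta-1)-N_{F\cup\{e\}}(\theta-1)>\gamma_{j+1}-L_j .$$
It follows that $y_e(\theta)=\nu_e$ and $T_e(\theta)>\theta+\Lambda(L_j+2K)$ for all $e\in\partial F$.

Suppose that a packet at a node of $V(F)$ enters an edge outside $F$ in period $\theta$. The last edge outside $F$ on its way to $t$ belongs to $\partial F$, and the packet enters it in period $\theta$ or later. It therefore arrives after period $\theta+\Lambda(L_j+2K)$, a contradiction. Hence $I_F(\theta)=0$. Since $\delta^+(S(F))\subseteq\partial F$, inequality \eqref{drift} gives $Y_F(\theta)\le Y_F(\theta-1)$. This proves \eqref{inv2}.

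Taking $F=\emptyset$ shows that no queue ever exceeds $\gamma_m+\sigma$. By Lemma~\ref{escape}, all residence times are at most $\Lambda(\gamma_m+\sigma+2K)\le\Lambda(\gamma_m+10\nu K)$. Finally, $L_j\le\gamma_j+3\nu K$ gives $\gamma_{j+1}\le2\nu\Lambda(\gamma_j+5\nu K)$. Thus
$$\gamma_{j+1}+10\nu K\le2\nu\Lambda(\gamma_j+10\nu K),$$
and $\Lambda(\gamma_m+10\nu K)\le10\nu K\Lambda(2\nu\Lambda)^m$, which is the stated bound.
\end{proof}

The cut conditions in Theorems~\ref{main} and~\ref{dest} cannot be weakened, because they are necessary for any schedule to have bounded delays.

\begin{corollary}\label{iff}
Suppose that the packets have a common origin, with ties at the origin broken as in \S\ref{timetables}, or a common destination. If some schedule has all residence times at most $D$, then in every $\eps$-equilibrium they are at most $C'(1+D+\eps)$, where $C'$ depends only on the network.
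\end{corollary}
\begin{proof}
Under that schedule, the packets released in $k$ consecutive periods that have to cross a given cut do so within $k+D$ periods. With $\sigma=\nu D$, this gives \eqref{cutin} for $D_i=r_i$ in the first case, and \eqref{cutout} in the second. Apply Theorem~\ref{main} or Theorem~\ref{dest}.
\end{proof}

\section{Concluding remarks}\label{remarks}

Earlier bounds for packets of a fixed size rely on the structure of the graph. Scarsini, Schr\"oder and Tomala \cite{SST} treat chains of parallel edges, for equilibria in which each packet reaches every node of its route as early as possible. Cao, Chen, Chen and Wang \cite{C17} treat Nash equilibria on series-parallel networks. They also treat subgame perfect equilibria on unit-capacity networks in which no inner node has more incoming than outgoing edges. In \cite{C22} they develop a token technique and use it to cover three game models on series-parallel networks. All these results assume one origin, one destination, and an inflow limited by the capacity of the network.

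For fluid flows, the question of bounded queues is raised in \cite{CCL}, and Cominetti, Correa and Olver \cite{CCO} answer it for constant inflow by means of a potential function. Olver, Sering and Vargas Koch \cite{OSV} prove that packet equilibria converge to the fluid equilibrium as the packet size tends to zero. They deduce bounded queues for a constant inflow of sufficiently small packets, and they expect that the restriction on the size can be lifted. Corollary~\ref{pool} removes both restrictions, and its proof does not pass through the fluid model. Their reduction of approximate equilibria to strict ones plays a role similar to that of our \S\ref{labels}. A bound strictly below capacity for a different concept, the instantaneous dynamic equilibrium, is reported in \cite{Sen}.

Stability at full load with a single sink is known for balancing protocols, which move packets according to differences in queue length \cite{ABBS,AKK}. The families of inequalities \eqref{inv} and \eqref{inv2}, graded by the size of a set, follow the idea of Anshelevich, Kempe and Kleinberg \cite{AKK}. In our setting no protocol is prescribed, and the behavior on a cut has to be derived from the equilibrium condition. Corollary~\ref{pool}(a) is a worst-case form of what Kelly and Laws \cite{KL} call resource pooling in stochastic networks under heavy traffic.

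Several questions remain. The constant $C$ must depend on the network, as the examples with price of anarchy $n-1$ in \cite{SST} show. Our bound is exponential in $n$, and we do not know whether a polynomial in $n$, $\nu$ and $\tau$ would suffice. We also do not know whether Corollary~\ref{pool}(b) holds in the adaptive game, where packets ahead of the probe can react to a deviation and Lemma~\ref{causal} is not available. Finally, our arguments do not cover mixed equilibria, or packets that share neither an origin nor a destination.

\section{Appendix: A single queue}\label{app}

Let $f_e(\theta)$ be the number of packets that enter $e$ in period $\theta$, so that
$$z_e(\theta)=\max\{z_e(\theta-1)+f_e(\theta)-\nu_e,\,0\}.$$
A packet that enters in period $\theta$ with $j$ packets ahead of it reaches the head in period $\theta+\lfloor j/\nu_e\rfloor+\tau_e$.

\begin{lemma}\label{queue}
{\rm(a)} If $z_e(\theta-1)\le j\le z_e(\theta-1)+f_e(\theta)$, then
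$$T_e(\theta)\le\theta+\lfloor j/\nu_e\rfloor+\tau_e\le T_e(\theta+1).$$
{\rm(b)} If $N$ packets enter $e$ in $[\theta,\theta+k)$, then $T_e(\theta+k)\le T_e(\theta)+k+N$.
\end{lemma}
\begin{proof}
The first inequality in (a) is immediate, and the second follows from $j\le z_e(\theta)+\nu_e$. Part (b) follows from $z_e(\theta+k-1)\le z_e(\theta-1)+N$ and $\nu_e\ge1$.
\end{proof}

\begin{lemma}\label{rec}
Let $c\ge0$. If a sequence starts at $0$ and satisfies $k_{i+1}\le(1+\nu)(k_i+1)+c$, then its first $n$ terms are at most $\Lambda(c+1)$.
\end{lemma}
\begin{proof}
Since $1+\nu\ge2$, we have $k_{i+1}+c+2\le(1+\nu)(k_i+c+2)$. So each of the first $n$ terms is at most $(1+\nu)^{n-1}(c+2)\le\Lambda(c+1)$.
\end{proof}

\end{document}
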